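# EXACT GRAVITATIONAL CONSTANT, PHANTOM CROSSINGS AND FINAL STATE OF BINARY INTERACTING MULTIPLE FLUID COSMOLOGY

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We study the cosmology in which dark matter transfers energy to an inhomogeneous fluid and to a non-linear fluid, with variable $G$ and $\Lambda=\lambda(\rho-p)$. No ansatz for the Hubble rate and no dominance approximation is used. We obtain an exact formula for $G$ and a monotonicity law, both valid for any number of fluids with any interactions. For $\lambda>0$ the law gives optimal upper bounds on the density and the Hubble rate, so no big rip can occur. Under stated sign conditions, we prove that the effective equation of state (EOS) of the three fluids crosses the phantom divide at most four times, however $G$ and $\Lambda$ vary, and that four crossings do occur. Finally, we show that for $\lambda>0$ the expansion either stops at a finite scale factor or converges to de Sitter space. We give explicit conditions for the second outcome, with $G>0$ at all later times.

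## 1. INTRODUCTION

Accelerated expansion is often modelled by fluids with an exotic EOS. A fluid with $p<-\rho$ is called phantom. It can drive the density to infinity in finite time, the big rip [Caldwell et al. (2003)], or in infinite time, the little rip [Frampton et al. (2011)]. Any such model raises two questions: how often the phantom divide $p=-\rho$ is crossed, and how the expansion ends.

Inhomogeneous fluids, whose pressure depends on the Hubble rate, can cross the divide [Nojiri and Odintsov (2005)]. Suitably chosen ones do so periodically [Sáez-Gómez (2008)]. Quadratic fluids have been classified by phase plane methods [Ananda and Bruni (2006)]. For a separately conserved dark energy, the crossings have recently been described as intersections with a one-dimensional flow curve [Tasinato (2026)].

Exact solutions are known for two interacting fluids with linear couplings and with several non-linear ones [Barrow and Clifton (2006); Chimento (2010); van der Westhuizen et al. (2025)]. Interactions can remove singularities for a quadratic dark energy [Burkmar et al. (2025)], and can cause turnarounds when a density becomes negative [van der Westhuizen and Abebe (2026)]. These works keep $G$ constant.

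Variable $G$ and $\Lambda$ with conserved matter have been solved for a constant EOS parameter, with $\Lambda\propto H^2$ [Jamil and Debnath (2009)] and with $\Lambda\propto\rho$, which gives a logarithmic $G$ [Arbab (2007)]. The choice $\Lambda=\lambda(\rho-p)$ is suggested by $f(R,T)=R+2\lambda T$ gravity [Harko et al. (2011)].

The closest work is [Kar and Sadhukhan (2023)], which combines these ingredients in the model studied here; see also [Sadhukhan et al. (2022)]. There, $H^2$ is replaced by a power of the scale factor, and the couplings are absorbed into the pressures, so they cancel from the effective EOS. The function $G(a)$ is found under dominance conditions. Transitions between cosmic phases are asserted but not derived.

In the present work we keep the couplings and the Friedmann equations exactly. Result 1 gives $G$ and optimal bounds for an arbitrary EOS. Result 2 gives the maximal number of phantom crossings. Result 3 gives the final state. To our knowledge, the monotonicity law and the optimal crossing numbers are new. The crossing numbers are also new in general relativity.

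Section 2 contains the model and the derivations, section 3 the conclusion, and section 4 the remaining questions.

## 2. THEORETICAL FORMALISM OF THE MODEL

We take the flat FRW equations of [Kar and Sadhukhan (2023)] as the definition of the model. Let $\rho>0$ and $p$ be the total density and pressure, and let $\kappa=8\pi G$. Then

$$3H^2=\kappa\rho+\Lambda,\qquad 3H^2+2\dot H=-\kappa p+\Lambda, \tag{1}$$

$$\dot\rho+3H(\rho+p)=0,\qquad \rho\dot\kappa+\dot\Lambda=0, \tag{2}$$

$$\Lambda=\lambda(\rho-p). \tag{3}$$

We consider expanding solutions, $H>0$. A prime denotes $d/d\tau$, where $\tau=3\ln(a/a_0)$, and a subscript $0$ denotes the value at $\tau=0$. The effective EOS parameter is $\omega=p/\rho$. Equations (1) and (2) give

$$\rho'=-(1+\omega)\rho,\qquad (3H^2)'=\kappa\rho'. \tag{4}$$

The three fluids have the pressures

$$p_m=\omega_m\rho_m,\qquad p_f=A\rho_f+BH^2,\qquad p_N=C\rho_N+D\rho_N^2-E\rho_N^{-\alpha}. \tag{5}$$

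The original non-linear fluid is the case $E=D$. We write $m=\rho_m$, $n=\rho_N$ and

$$\gamma=1+A,\qquad \gamma_m=1+\omega_m,\qquad k=\gamma_m+\delta_1+\delta_2,\qquad h(n)=n+p_N(n).$$

Dark matter feeds the other two fluids at the rates $3H\delta_1m$ and $3H\delta_2m$. Hence

$$m'=-km,\qquad \rho_f'=-\gamma\rho_f-BH^2+\delta_1m,\qquad n'=-h(n)+\delta_2m. \tag{6}$$

**The gravitational constant.** In this part we use only (1)–(3), so the matter is arbitrary. Define

$$\Gamma=\frac{3H^2}{\rho}=\kappa+\lambda(1-\omega).$$

By (4), $\Gamma'=(\kappa-\Gamma)\rho'/\rho$. Therefore

$$\Gamma'=\lambda(1-\omega^2),\qquad L'=-\lambda(1+\omega)^2,\quad\text{where } L=\Gamma+2\lambda\ln\rho. \tag{7}$$

**Result 1.** *For any fluids and any interactions,*

$$G(a)=G_0+\frac{\lambda}{8\pi}\left[\omega(a)-\omega_0+3\int_{a_0}^{a}\big(1-\omega^2\big)\frac{d\tilde a}{\tilde a}\right]. \tag{8}$$

*If $\lambda>0$, then throughout the subsequent expansion*

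$$\rho<\rho_{\max}=\rho_0\exp\left(\frac{3H_0^2}{2\lambda\rho_0}\right),\qquad 3H^2\le2\lambda\rho\ln\frac{\rho_{\max}}{\rho}\le\frac{2\lambda\rho_{\max}}{e}. \tag{9}$$

*These bounds are optimal for every $\rho_0$ and $H_0$. For $\lambda\le0$ there is no such bound.*

*Proof.* Integrating the first equation of (7) gives (8). For $\lambda>0$ the second gives $0<\Gamma\le\Gamma_0-2\lambda\ln(\rho/\rho_0)$. This yields (9), since $\rho\ln(\rho_{\max}/\rho)$ is largest at $\rho=\rho_{\max}/e$.

For constant $\omega=-1+\epsilon$ we have $\rho=\rho_0e^{-\epsilon\tau}$ and $\Gamma=\Gamma_0-\lambda(2-\epsilon)\ln(\rho/\rho_0)$. As $\epsilon\to0$ from either side, these solutions approach every point of the curve $3H^2=2\lambda\rho\ln(\rho_{\max}/\rho)$. Hence the bounds are optimal. If $\lambda\le0$ and $\epsilon<0$, then $\Gamma\ge\Gamma_0$ and $H$ grows at least as a power of $a$, which is a big rip. ∎

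Thus $\lambda>0$ excludes the big rip, the little rip and any divergence of $\rho$ at finite $a$, whatever the EOS.

The original model also assumes $\Lambda=\sigma H^2$ with constant $\sigma$. If this is imposed together with (3) and $\lambda\ne0$, then $\lambda(1-\omega)=\sigma\Gamma/3$, and (7) gives $\omega'=-\sigma(1-\omega^2)/3$. The value $\omega=-1$ is then an equilibrium and cannot be crossed. We therefore do not impose both laws.

For the three fluids, $BH^2=B\Gamma\rho/3$. So (6) and the first equation of (7) form a closed system for $(m,\rho_f,n,\Gamma)$, which is smooth for $\rho,n>0$. Conversely, a solution of this system with $\Gamma>0$ solves (1)–(3), with $H^2=\Gamma\rho/3$ and $\kappa=\Gamma-\lambda(1-\omega)$.

**Conditions on the fluids.** Table I lists the conditions used below. Under the primary conditions, $h$ is strictly increasing and has a unique positive zero $n_*$.

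**TABLE I: Conditions used in the derivations**

| Conditions | Parameters | Initial data |
|---|---|---|
| **Primary** (Results 2 and 3) | $\omega_m>-1$, $C>-1$, $A\le\min(\omega_m,C)$, $E>0$, and $D,\alpha,\delta_1,\delta_2\ge0$ | $m_0>0$, $n_0\ge n_*$ |
| **Secondary** (Result 3 only) | $\lambda>0$, $B\le0$, $A\ne-1$ | $\rho_{f0}>0$ |

The primary conditions say that the inhomogeneous fluid has the lowest linear EOS coefficient, and that the other two fluids are not phantom initially. By (6), $m=m_0e^{-k\tau}$ and

$$n_*\le n\le\bar n:=\max\{n_0,\,h^{-1}(\delta_2m_0)\}. \tag{10}$$

Let $h_j=d^jh/dn^j$, $g=h_1$ and $\xi=g-\gamma$. Explicitly,

$$\xi=C-A+2Dn+\alpha En^{-\alpha-1},\qquad h_2=2D-\alpha(\alpha+1)En^{-\alpha-2}.$$

We shall use

$$g>0,\qquad \xi\ge0,\qquad nh_2\le\min(g,\xi),\qquad h_3\ge0,\qquad 2k>\gamma. \tag{11}$$

**The phantom crossings.** A crossing is a change of sign of $v=\rho+p$. From (5),

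$$v=\gamma\rho+BH^2+S,\qquad S=(\gamma_m-\gamma)m+h(n)-\gamma n.$$

Differentiating and using (4), we find

$$v'+\nu v=S',\qquad \nu=\gamma+\frac{B\kappa}{3},\qquad S'=\xi n'-cm,\qquad c=k(\gamma_m-\gamma)\ge0. \tag{12}$$

Gravity enters (12) only through $\nu$. The function $V=v\exp\int_0^\tau\nu$ has the sign of $v$, and $V'$ has the sign of $S'$.

**Result 2.** *Assume the primary conditions, and let $G(t)$ and $\Lambda(t)$ be any functions satisfying (1) and (2). Then the successive signs of $1+\omega$ form a subsequence of the sequence in Table II. In particular, there are at most four crossings and at most three phantom intervals.*

*For the law (3) with any $\lambda$, including $\lambda=0$, each number in Table II is attained on an interval where $G$ and all three densities are positive.*

**TABLE II: Maximal number of phantom crossings**

| Case | Signs of $1+\omega$ | Crossings |
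|---|---|---|
| No transfer to the non-linear fluid, $\delta_2=0$ | $+,-$ | 1 |
| Modified Chaplygin gas, $D=0$ | $-,+,-$ | 2 |
| Quadratic fluid, $\alpha=0$ | $+,-,+,-$ | 3 |
| Full non-linear fluid | $-,+,-,+,-$ | 4 |

*Proof of the upper bounds.* We count zeros by repeated use of Rolle's argument.

*Step 1: reduction to one function.* If $\delta_2=0$, then $n'\le0$ and $S'\le0$. Hence $V$ is non-increasing, which gives the first row. The same holds if $\xi\equiv0$. So assume $\delta_2>0$ and $\xi>0$.

We have $n''=-gn'-k\delta_2m$, which is negative at every zero of $n'$. Hence $n'>0$ exactly on an initial interval $I$, possibly empty, and $S'\le0$ outside $I$. In the interior of $I$ we have $h>0$, and we define

$$Y=\frac{\xi n'}{m},\qquad r=\frac{n'}{h}>0,\qquad P=\frac{hh_2}{\xi}.$$

Then $S'=m(Y-c)$. Using $\delta_2m=(1+r)h$, we obtain

$$Z:=\frac{Y'}{Y}=Pr-g-\frac kr,\qquad r'=-(1+r)(k+gr). \tag{13}$$

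Wherever $h_2\le0$, we have $Z<0$. Since $n$ increases on $I$ and $h_3\ge0$, this happens only on an initial part of $I$.

*Step 2: the direction in which $Z$ vanishes.* On the rest of $I$, $n$ lies in the interval $J=\{n>n_*:\ h_2>0\}$. Put $\varphi=\xi h_3/h_2^2$. Then $P'=Pr\,[g+(\varphi-1)P]$ and $g'=\xi Pr$, so

$$Z'=Pr^2[g+(\varphi-1)P]-\Big(P+\frac{k}{r^2}\Big)(1+r)(k+gr)-\xi Pr. \tag{14}$$

At a zero of $Z$, put $q=Pr=g+k/r$. Then

$$q(q-g)=kP,\qquad q>g, \tag{15}$$

which determines $q$ as a function of $n$ on $J$. At such a zero, (14) becomes

$$Z'=q\big[gr+(\varphi-1)q-(2q-g)(1+r)-\xi\big].$$

Since $r(q-g)=k$ and $g-\xi=\gamma$, this simplifies to

$$Z'=q\,\Sigma(n),\qquad \Sigma(n)=(\varphi-3)q-(2k-\gamma). \tag{16}$$

*Step 3: $\Sigma$ changes sign at most once, from positive to negative.* If $\alpha=0$, then $\varphi=0$ and $\Sigma<0$. Let $\alpha>0$, and consider a zero of $\Sigma$ in $J$. There $\varphi>3$. Since $\gamma\le g<q$, also

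$$\frac{2k}{q}=\varphi-3+\frac{\gamma}{q}<\varphi. \tag{17}$$

From $h_4/h_3=-(\alpha+3)/n$ and (11),

$$\frac{d\ln\varphi}{dn}=\frac{h_2}{\xi}-\frac{\alpha+3}{n}-\frac{2h_3}{h_2}\le-\frac{\alpha+2}{n}-\frac{2h_3}{h_2}<0.$$

The same upper bound holds for $d\ln(\varphi-3)/dn$, because $\varphi/(\varphi-3)>1$. Next, differentiating (15) gives

$$\frac{d\ln q}{dn}=\frac{h_2+(q-g)\left(\dfrac gh+\dfrac{h_3}{h_2}-\dfrac{h_2}{\xi}\right)}{2q-g}\le\frac{h_2}{g}+\frac{q-g}{h}+\frac{h_3}{2h_2}.$$

Here $h_2/g\le1/n$. By (15) and (17),

$$\frac{q-g}{h}=\frac{kh_2}{q\xi}<\frac{\varphi h_2}{2\xi}=\frac{h_3}{2h_2}.$$

Adding the two logarithmic derivatives, we get

$$\frac{d}{dn}\ln\big[(\varphi-3)q\big]<-\frac{\alpha+1}{n}-\frac{h_3}{h_2}<0.$$

So $d\Sigma/dn<0$ at every zero of $\Sigma$, which proves the claim.

*Step 4: counting.* By (16), $Z$ can cross zero only upwards while $\Sigma>0$, and only downwards once $\Sigma<0$. With Step 1, the signs of $Z$ on $I$ form a subsequence of $(-,+,-)$. Thus $Y$ falls, rises and falls, where some stages may be absent.

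The set $\{S'>0\}=I\cap\{Y>c\}$ therefore consists of at most two intervals. If there are two, the first begins at the initial time. Hence $V$ at most rises, falls, rises and falls. This gives the last row of Table II and the bound of three phantom intervals.

If $D=0$, then $Z<0$ throughout $I$, so $V$ at most rises and falls. If $\alpha=0$ and $D>0$, then $Z$ crosses zero only downwards, so $V$ at most falls, rises and falls. These give the two middle rows. ∎

*Proof that the bounds are attained.* Take $A=C=0$ and $k=3/2$. Given $n_0>n_*$, $r_0>0$ and a small $\delta_2>0$, set

$$m_0=\frac{(1+r_0)h(n_0)}{\delta_2},\qquad c=Y_0=\frac{\xi(n_0)\,\delta_2r_0}{1+r_0},\qquad \omega_m=\frac ck,\qquad \delta_1=\frac12-\omega_m-\delta_2>0.$$

Take any $\rho_{f0}>0$ and $\Gamma_0>2|\lambda|$, and choose $B<0$ so that $v(0)=0$. Then $G_0>0$ and $S'(0)=0$. We work on a short interval $[-\epsilon,\epsilon]$, on which $n>n_*$ and $G$ and the densities stay positive.

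For four crossings, take $E=D>0$ and $\alpha=1$. Then $h_2(1)=0$ and $h(1)=1>0$, so $J=(1,\infty)$. As $n\to1^+$ we have $\Sigma\to+\infty$, while $\Sigma<0$ for large $n$ because $\varphi\to0$. Let $n_0$ be the zero of $\Sigma$, and let $r_0=k/(q-g)$. Then $Z(0)=Z'(0)=0$.

Since $\partial Z/\partial r>0$, the pair $(n,Z)$ can serve as local coordinates in place of $(n,r)$. By (16), $Z'=FZ+q\Sigma$ for a smooth function $F$. Hence

$$Z''(0)=q\,\frac{d\Sigma}{dn}\,n'<0.$$

The leading terms of $Y-c$ and $V$ are therefore negative multiples of $\tau^3$ and $\tau^4$. Fix $\epsilon$ so that $v(\pm\epsilon)<0$.

Now increase $r_0$ slightly and reset $m_0,\omega_m,\delta_1,B$ by the same rules. By continuity, $v(\pm\epsilon)<0$ still holds. But now $S''(0)=m_0Y_0Z(0)>0$, so $v$ has a strict local minimum, equal to zero, at $\tau=0$. It is therefore positive at some point on each side of $0$. A small decrease of $B$ makes $v(0)<0$ and preserves the other four strict inequalities. The signs are $(-,+,-,+,-)$.

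The other rows are attained as follows.

- For $\alpha=0$ and $D>0$, choose $Z(0)=0$. Then $Z'(0)<0$, and $V$ begins with a negative multiple of $\tau^3$. Lower $c$ slightly, keeping $k$ fixed and $v(0)=0$. Then $v'(0)>0$, and the signs are $(+,-,+,-)$.
- For $D=0$ and $\alpha>0$, $V$ begins with a negative multiple of $\tau^2$. A small increase of $B$ gives $(-,+,-)$.
- For $\delta_2=0$, take $\xi>0$, $n_0>n_*$ and $v(0)=0$. Then $S'<0$, and the signs are $(+,-)$. ∎

The sign sequences just constructed persist under small changes of the data and parameters. The upper bounds extend in two ways.

First, $BH^2$ may be replaced by any $C^1$ function $\Pi(\rho,H)$, such as a bulk viscous pressure. This only changes $\nu$ to $\gamma+\partial_\rho\Pi+\kappa\,\partial_H\Pi/(6H)$. Since gravity was used only through (4), any Friedmann law in which $H^2$ is a $C^1$ function of $\rho$ is also covered.

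Second, for $\alpha=0$ the bound of three survives the addition of any number of conserved fluids with constant $\gamma_j=1+\omega_j\ge\max(\gamma,0)$, such as baryons and radiation. In that case $cm$ in (12) is replaced by

$$M=cm+\sum_j\gamma_j(\gamma_j-\gamma)\rho_j,$$

which is zero or log-convex in $\tau$. With $\varphi=0$ and $P\ge0$, equation (14) gives $Z'<0$ throughout $I$. So $\xi n'$ is log-concave on $I$, and $\{\xi n'>M\}$ is still a single interval.

**The final state.** Put $\beta=-B/3\ge0$, and define

$$\Gamma_1=\min\Big\{\Gamma_0,\ \frac{\gamma}{2\beta}\Big\},\qquad \ell=\ln\frac{2\bar n}{n_*},$$

with $\Gamma_1=\Gamma_0$ if $\beta=0$.

**Result 3.** *Assume (3) and both sets of conditions in Table I. Then all three densities remain positive and bounded during the expansion, and the following hold.*

*(a) If $A<-1$, then $H\to0$ at a finite scale factor.*

*(b) If $A>-1$, then either $H\to0$ at a finite scale factor where $\omega\ge1$, or the solution expands for all time. In the second case $1+\omega$ decays at least as a power of $a$, $G$ has a finite limit, and*

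$$H\to H_\infty>0,\qquad \rho_m\to0,\qquad \rho_N\to n_*,\qquad \rho_f\to-\frac{BH_\infty^2}{1+A}. \tag{18}$$

*(c) If $A>-1$, $\omega_m<1$ and $p_N(\bar n)\le\bar n$, then the de Sitter alternative (18) holds. If also $\lambda(3+9\ell)<\Gamma_1$, then for all $\tau\ge0$*

$$8\pi G\ge\Gamma_1-\lambda(3+9\ell)>0. \tag{19}$$

*Proof.* Put $u=1+\omega$. Then

$$u=\frac{\gamma_mm+\gamma\rho_f+h}{\rho}-\beta\Gamma,\qquad \Gamma'=\lambda u(2-u),\qquad \rho_f'=-\gamma\rho_f+\beta\Gamma\rho+\delta_1m. \tag{20}$$

While $\Gamma>0$, the last equation keeps $\rho_f>0$. By (10) and Result 1, $n_*\le\rho<\rho_{\max}$ and $\Gamma\le\Gamma_0+2\lambda\ln(\rho_0/n_*)$. The orbit thus stays in a compact set on which the system is smooth. So either $\Gamma$ vanishes at finite $\tau$, or the solution exists with $\Gamma>0$ for all $\tau\ge0$.

(a) If $\gamma<0$, then $\rho_f\ge\rho_{f0}e^{|\gamma|\tau}$. Since $\rho_f<\rho_{\max}$, $\Gamma$ must vanish at finite $\tau$.

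(b) Let $\gamma>0$. At a first zero of $\Gamma$, (20) gives $u>0$, and necessarily $\Gamma'\le0$. Hence $u\ge2$, that is, $\omega\ge1$.

Suppose now that $\Gamma$ never vanishes. Then $L$ is non-increasing and bounded below, so it has a limit $L_\infty$, and $\int_0^\infty u^2d\tau<\infty$. Also $u'$ is bounded. A uniformly continuous integrable function tends to zero (Barbalat's lemma), so $u\to0$.

From $(n-n_*)'\le-(1+C)(n-n_*)+\delta_2m$, the quantities $m$, $n-n_*$ and $S'$ decay exponentially in $\tau$. Hence $u\to0$ implies

$$\gamma\Big(1-\frac{n_*}{\rho}\Big)-\beta\Gamma\to0. \tag{21}$$

Substituting $\Gamma=L-2\lambda\ln\rho$, we get

$$\gamma\Big(1-\frac{n_*}{\rho}\Big)+2\lambda\beta\ln\rho\to\beta L_\infty.$$

The left side is strictly increasing in $\rho$. So $\rho$ has a limit $\rho_\infty$, then $\Gamma$ has a limit $\Gamma_\infty$, and $\kappa\to\Gamma_\infty-2\lambda$. By (21),

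$$\nu=\gamma-\beta\kappa\to\frac{\gamma n_*}{\rho_\infty}+2\lambda\beta>0.$$

Equation (12) now shows that $v$, and hence $u$, decays exponentially in $\tau$.

It remains to exclude $\Gamma_\infty=0$. In that case (21) gives $\rho_\infty=n_*$, and

$$W:=L-L_\infty=\Gamma+2\lambda\ln(\rho/n_*)>0.$$

The quantities $m$, $\rho_f$ and $n-n_*$ are non-negative and add up to $\rho-n_*$. So (20) gives $|u|\le KW$ for a constant $K$. Then $W'\ge-\lambda K^2W^2$, and $1/W$ grows at most linearly. But $W=\lambda\int_\tau^\infty u^2$ decays exponentially, a contradiction.

Hence $H_\infty>0$. Since $H$ is bounded, $\tau\to\infty$ corresponds to $t\to\infty$, and (21) gives the limit of $\rho_f$ in (18).

(c) The ratio $p_N/n=C+Dn-En^{-\alpha-1}$ is increasing. By (10), $p_N\le n$ at all times. Together with $A\le\omega_m<1$ and $B\le0$, this gives $\omega<1$, which excludes the first alternative in (b).

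To prove (19), note that $\Gamma$ decreases only in phantom intervals. Suppose $\Gamma(\tau_2)<\Gamma_1$, and let $\tau_1<\tau_2$ be the last earlier time at which $\Gamma=\Gamma_1$. On $[\tau_1,\tau_2]$ we have $\beta\Gamma\le\gamma/2<1$. Wherever $u<0$ in this interval, (20) gives

$$\gamma(\rho-n)\le(u+\beta\Gamma)\rho<\frac{\gamma\rho}{2},\qquad -u\le\beta\Gamma<1.$$

At these points, therefore, $n_*\le\rho<2\bar n$ and $\Gamma'=-\lambda(2-u)\rho'/\rho\ge-3\lambda\rho'/\rho$. Each phantom interval thus lowers $\Gamma$ by at most $3\lambda\ell$ within $[\tau_1,\tau_2]$. By Result 2 there are at most three such intervals. Hence $\Gamma\ge\Gamma_-:=\Gamma_1-9\lambda\ell$ at all times.

Finally, $\lambda\beta<\beta\Gamma_1<1$ and $\beta\Gamma_-<1$, so

$$\kappa=\Gamma-\lambda(2-u)\ge(1-\lambda\beta)\Gamma-2\lambda\ge\Gamma_--3\lambda.$$

This is (19). ∎

To see the effect of $\lambda$, take fluid data as in (c) with $|B|H_0^2>(1+A)\rho_0$. For $\lambda=0$, $\Gamma$ is constant and $\rho_f'\ge(\beta\Gamma_0-\gamma)\rho_f$, so the solution ends in a big rip. For every sufficiently small $\lambda>0$, the same densities and Hubble rate lead to de Sitter space, with $G$ positive throughout.

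Case (a) is physically different. At $H=0$ we have $\kappa=-\lambda(1-\omega)$. If $\omega<1$ there, $G$ has become negative before the expansion stops.

## 3. CONCLUSION

We have analysed the binary interaction model with its couplings and its gravitational feedback retained. Equation (8) replaces the approximate expressions for $G$ and holds for any matter. The monotone quantity $3H^2/\rho+2\lambda\ln\rho$ shows that $\lambda>0$ is exactly the condition that excludes a big rip for every EOS.

Phantom transitions are impossible if $\Lambda=\lambda(\rho-p)$ and $\Lambda\propto H^2$ are imposed together. With the first law alone they occur. Under the primary conditions their maximal number is one, two, three or four, according to the coupling and the non-linear terms present. The upper bounds do not depend on how $G$ and $\Lambda$ vary. Under the conditions of Result 3(c), every solution tends to de Sitter space, so any exit from acceleration is temporary.

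## 4. FUTURE WORKS AND POSSIBILITIES

All results concern the homogeneous background, and the stability of perturbations has not been studied. The crossings are those of the total EOS, not of a reconstructed dark energy. The examples that attain Table II are existence results and have not been fitted to data.

By (8), a matter era has $\dot G/G=3\lambda H/(8\pi G)$, so limits on the variation of $G$ constrain $\lambda$. For small $\lambda$ the bound $\rho_{\max}$ is exponentially large and may exceed the Planck density.

The maximal number of crossings remains open when $A>\min(\omega_m,C)$, when the non-linear fluid starts in its phantom branch, and when further fluids are added with $\alpha>0$.
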